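\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{paralist}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Break times that depend on the past and the future: a criterion
  for regeneration and sharp bounds on cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
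  Random times which depend on both the past and the future of an
  i.i.d.\ sequence often divide it into i.i.d.\ cycles.  Foss and
  Zachary gave sufficient conditions for this, and we give necessary
  and sufficient ones.  The total product measure of the words which
  can occur as cycles is always at least one.  For times defined in a
  shift-invariant way, the cycles are i.i.d.\ exactly when it equals
  one, and its logarithm bounds the mutual information between a cycle
  and its predecessors.  For arbitrary times, regeneration requires
  one further condition, on the first time alone.  We also identify
  the tail of the cycle length whenever its mean is finite.  On the
  polynomial, stretched exponential and exponential scales, the
  integrated tail decays at the rate at which the relevant past and
  future events can be approximated by local events.  Applications are
  made to particle systems, last-passage percolation and renewal
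  processes.
\end{quotation}

\section{Introduction}
\label{sec:intro}

Limit theorems for a process driven by an i.i.d.\ sequence $\{\xi_n\}$
are frequently proved by cutting that sequence at random times
$\tau_0<\tau_1<\dots$ which are not stopping times.  A well-known
instance is Kuczek's treatment~\cite{Kuc} of oriented percolation,
where the times are those at which the rightmost particle has
descendants for ever.  As there, we call the $\tau_k$ \emph{break
times}, and we call the segments between them \emph{cycles}.  Any such
argument has to show that the cycles are i.i.d., and then has to
estimate their lengths.

Foss and Zachary~\cite[Theorem~1]{FZ} gave a general sufficient
condition for the first step.  It asks that the event that two given
times are consecutive break times should be exactly the intersection
of a past event, an event depending on the terms in between, and a
future event.  Their theorem does not say whether this is necessary,
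or what survives when it fails.  Nor does it bound the cycle length,
which has been estimated separately in each model (see, e.g.,
\cite{Kuc,FZ,DFK,FMS} and the survey~\cite{FKMR}).

The purpose of this paper is to settle these questions.  The central
quantity is the sum, over all the words which can occur as cycles, of
their probabilities under the product measure.  By analogy with coding
theory we call it the \emph{Kraft sum} $\kappa$.  A first example
shows its role.

\begin{example}\label{ex:coin}
  Let the $\xi_n$ be fair coin tosses with values $0$ and $1$, so that
  a word of length $m$ contributes $2^{-m}$ to $\kappa$.  Let the
  break times be those $n\ge0$ at which the event $A_n$ occurs.
  \begin{compactenum}[(a)]
  \item Take $A_n=\{\xi_{n+1}=\xi_{n+2}=1\}$.  The possible cycles are
    the word $1$, and the words $110$ followed by any finite
    succession of blocks $0$ and $10$.  Here
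    $\kappa=\frac12+\frac12=1$, and the cycles are i.i.d.
  \item Take $A_n=\{\xi_{n+2}=1\}$.  The possible cycles are $x$ and
    $x10^j$, with $x\in\{0,1\}$ and $j\ge0$, so that $\kappa=2$.  The
    cycle lengths are i.i.d., but the cycles are not: a cycle begins
    with $1$ exactly when its predecessor has length one.  The mutual
    information between a cycle and its predecessors is $\log2$.
  \item Take $A_n=\{\xi_1+\dots+\xi_n\text{ is even}\}$.  The possible
    cycles are $0$ and $10^j1$, $j\ge0$.  Again $\kappa=1$ and the
    cycles are i.i.d.  This time the definition is not
    shift-invariant, and there are two ways of cutting the whole
    sequence $\{\xi_n\}_{n\in\Z}$ into such words.
  \end{compactenum}
\end{example}

In Section~\ref{sec:iid} we show that the exact factorisation required
in~\cite{FZ} may be replaced by an inclusion, together with the bound
$\kappa\le1$, and that both sets of conditions characterise
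regeneration (Theorem~\ref{th:main}).  When the events $A_n$ are
stationary, the cycles are i.i.d.\ if and only if $\kappa=1$, with no
other hypothesis (Theorem~\ref{th:stat}).  When $\kappa>1$, the
dependence between them is given by an exact formula and is at most
$\log\kappa$ (Theorem~\ref{th:info}).

In Section~\ref{sec:tails} we prove a pair of inequalities
(Theorem~\ref{th:tails}) which compare the tail of the cycle length
$T$ with the error $\rho(n)$ made when the past and future events are
guessed from $n$ terms on each side.  They hold for all regenerative
break times with $\E T<\infty$.  They show, for instance, that
$\E T^{1+r}<\infty$ if and only if $\sum_nn^{r-1}\rho(n)<\infty$, and
that $T$ is light-tailed if and only if $\rho$ decays exponentially.
Section~\ref{sec:appl} contains applications, and
Section~\ref{sec:comments} records what remains open.

Two older bodies of work are close to Section~\ref{sec:iid}.  For
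countable Markov chains, Jacobsen and Pitman~\cite{JP} characterised
times with a conditional independence property by a factorisation into
past and future events, and Jacobsen~\cite{Jac} treated homogeneous
random sets of such times.  Our proof of necessity uses their idea.
Secondly, over a finite alphabet, the concatenation of random words of
a code has been studied by Blanchard and Perrin~\cite{BP} and by
Hansel and Perrin~\cite{HP}; see also~\cite[Chapter~13]{BPR}.  We
indicate the points of contact as they arise.

\section{Conditions for i.i.d.\ cycles}
\label{sec:iid}

Let $\{\xi_n\}_{n\in\Z}$ be i.i.d., with law $\mu$ on an arbitrary
measurable space $S$.  Write $\sigma_{m,n}$ for the $\sigma$-algebra
generated by $\xi_m,\dots,\xi_n$, and put
$\sigma_n=\sigma_{-\infty,n}$.  These $\sigma$-algebras are completed,
and relations between events hold up to null sets.  A sequence of
events is \emph{stationary} if its members are the successive shifts
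of a single event.  By \emph{future events} we mean a stationary
sequence $F'_n\in\sigma_{n+1,\infty}$.

Let $\W=\bigcup_{m\ge1}S^m$ be the space of \emph{words}, write $|w|$
for the length of a word, and put
$\xi_{(m,n]}=(\xi_{m+1},\dots,\xi_n)$.  Let $\lambda$ be the measure
on $\W$ which equals $\mu^m$ on $S^m$.  For measurable $E\subseteq\W$
put $E_{m,n}=\{\xi_{(m,n]}\in E\}$, so that
\[
  \lambda(E)=\sum_{m\ge1}\Pr(E_{0,m}).
\]

\emph{Break times} are any a.s.\ finite integers
$0\le\tau_0<\tau_1<\dots$ which are measurable functions of
$\{\xi_n\}$.  We write $A_n$ for the event that $n$ is one of them.
The \emph{cycles} are the words $W_k=\xi_{(\tau_k,\tau_{k+1}]}$, and
the \emph{initial segment} is
$D=(\tau_0,\{\xi_{\tau_0-j}\}_{j\ge0})$.  The break times are
\emph{regenerative} if $D,W_0,W_1,\dots$ are independent and the $W_k$
are identically distributed.

A set $E$ \emph{carries the cycles} if $W_k\in E$ a.s.\ for every $k$.
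The \emph{Kraft sum} $\kappa$ is the least value of $\lambda(E)$ over
such sets.  Since the $\tau_k$ take countably many values, each $W_k$
has a density with respect to $\lambda$, and the least value is
attained by the set on which at least one of these densities is
positive.

In this notation, the hypothesis of~\cite[Theorem~1]{FZ} is that there
are future events $F'_n$, events $H'_n,H''_n\in\sigma_n$ and a set
$E\subseteq\W$ such that
\begin{align}
  \{\tau_0=n\}&=H'_n\cap F'_n, && n\ge0,\label{eq:FZ1}\\
  \bigcup_{k\ge0}\{\tau_k=n',\,\tau_{k+1}=n\}
  &=H''_{n'}\cap E_{n',n}\cap F'_n, && 0\le n'<n.\label{eq:FZ2}
\end{align}
Its conclusion is that the cycles are i.i.d., with
$\Pr(|W_k|=n)=a\Pr(E_{0,n})$ for some constant $a>0$.

\begin{theorem}\label{th:main}
  For any break times we have $\kappa\ge1$.
  \begin{compactenum}[(a)]
  \item Suppose that $E$ carries the cycles and $\lambda(E)=1$, and
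    let $\nu$ be the restriction of $\lambda$ to $E$.  Then the law of
    $\{W_k\}_{k\ge0}$ is absolutely continuous with respect to
    $\nu^{\N}$.  Further, with $D_k=(D,W_0,\dots,W_{k-1})$, the total
    variation distance between the law of $(D_k,\{W_j\}_{j\ge k})$ and
    $\mathrm{Law}(D_k)\otimes\nu^{\N}$ tends to zero as $k\to\infty$.
  \item The following are equivalent.
    \begin{compactenum}[(i)]
    \item The break times are regenerative.
    \item There are future events $F'_n$, events $H'_n\in\sigma_n$ and
      a set $E$ with $\lambda(E)\le1$ such that \eqref{eq:FZ1} holds
      and
      \begin{equation}\label{eq:incl}
        \{\tau_k=n',\,\tau_{k+1}=n\}\subseteq E_{n',n}\cap F'_n,
        \qquad k\ge0,\ 0\le n'<n.
      \end{equation}
    \item The conditions \eqref{eq:FZ1} and \eqref{eq:FZ2} hold for
      some $F'_n$, $H'_n$, $H''_n$ and $E$.
    \end{compactenum}
    For any $E$ as in (ii) or (iii), we have $\lambda(E)=1$ and the
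    cycles have law $\lambda|_E$.  In particular $a=1$ always.
  \end{compactenum}
\end{theorem}

The proof uses the fact that the set $E$ determines the future events.
A \emph{cutting from $n$} is an infinite sequence $n=s_0<s_1<\dots$
with $\xi_{(s_k,s_{k+1}]}\in E$ for all $k$.  A \emph{cutting up to
$n$}, which extends infinitely far to the left, and a \emph{two-sided
cutting} are defined in the same way.  Put
\begin{equation}\label{eq:HF}
  F_n=\{\text{there is a cutting from }n\},\qquad
  H_n=\{\text{there is a cutting up to }n\}.
\end{equation}
These sets are obtained from measurable ones by the Suslin operation,
under which complete probability spaces are
closed~\cite[Section~29]{Kec}.  Hence $F_n\in\sigma_{n+1,\infty}$ and
$H_n\in\sigma_n$.

\begin{lemma}\label{lem:cut}
  Let $\lambda(E)\le1$, and let $F'_n$ be future events with
  $\Pr(F'_0)>0$ and
  \begin{equation}\label{eq:sub}
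    F'_0\subseteq\bigcup_{m\ge1}(E_{0,m}\cap F'_m).
  \end{equation}
  Then $\lambda(E)=1$ and $F'_0=F_0$.  Almost surely on $F_0$ the
  cutting from $0$ is unique, and conditionally on $F_0$ its words are
  i.i.d.\ with law $\lambda|_E$.
\end{lemma}

The events $F_n$ themselves satisfy \eqref{eq:sub}, so the lemma
applies whenever $\lambda(E)\le1$ and $\Pr(F_0)>0$.  By reversing time
we obtain the corresponding statement for $H_0$.

\begin{proof}
  By \eqref{eq:sub} and independence,
  \[
    \Pr(F'_0)\le\sum_{m\ge1}\Pr(E_{0,m})\Pr(F'_m)
    =\lambda(E)\Pr(F'_0)\le\Pr(F'_0).
  \]
  Thus $\lambda(E)=1$, there is equality in \eqref{eq:sub}, and the
  union there is a.s.\ disjoint.  Iterating, $F'_0$ is for each $k$
  the disjoint union of the events
  $E_{0,n_1}\cap\dots\cap E_{n_{k-1},n_k}\cap F'_{n_k}$.  This gives a
  cutting from $0$ on $F'_0$, and by independence its words are,
  conditionally on $F'_0$, i.i.d.\ with law $\lambda|_E$.

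  In particular $\Pr(F_0)>0$, so all this applies to $F_0$ as well.
  The conditional laws of $\{\xi_n\}_{n\ge1}$ given $F'_0$ and given
  $F_0$ are therefore equal, whence $F'_0=F_0$.  Finally, $F_s$ occurs
  at every point $s$ of a cutting, so disjointness gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $E$ carry the cycles.  Summing over the possible lengths of the
  cycles we obtain, for measurable $G\subseteq S^{\N}$ and
  $G'\subseteq\W^k$,
  \begin{equation}\label{eq:dom}
    \Pr\bigl(\tau_0=n,\ \{\xi_{n-j}\}_{j\ge0}\in G,\
    (W_0,\dots,W_{k-1})\in G'\bigr)
    \le\mu^{\N}(G)\,\lambda^k(G'\cap E^k).
  \end{equation}
  In particular $\Pr(\tau_0=n)\le\lambda(E)^k$ for all $n$ and $k$,
  and so $\lambda(E)\ge1$.

  (a) By \eqref{eq:dom}, the law of $(D,\{W_j\}_{j\ge0})$ has a
  density $\varphi$ with respect to the product of counting measure,
  $\mu^{\N}$ and $\nu^{\N}$.  Integrating out the coordinates $W_j$,
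  $j\ge k$, gives the density $\varphi_k$ of
  $\mathrm{Law}(D_k)\otimes\nu^{\N}$.  On each set $\{\tau_0=n\}$ we
  have $\varphi_k\to\varphi$ in $L^1$ by martingale convergence, and
  the $L^1$ distance there is at most $2\Pr(\tau_0=n)$.  The assertion
  follows on summing over $n$.

  (b) Assume (i).  The sequences $\{\xi_{\tau_k+j}\}_{j\ge1}$,
  $k\ge0$, have a common law, which has a density $h$ with respect to
  $\mu^{\N}$.  Let $f$ be the density of the law of a cycle with
  respect to $\lambda$, and put $h_n=h(\xi_{n+1},\xi_{n+2},\dots)$ and
  $g_n=\Pr(\tau_0=n\mid\sigma_n)$.  Then, almost surely,
  \begin{equation}\label{eq:dens}
    \I_{\{\tau_0=n\}}=g_nh_n,\qquad
    \I_{\{\tau_0=n,\,\tau_1=n+m\}}=g_n\,f(\xi_{(n,n+m]})\,h_{n+m}.
  \end{equation}
  Indeed, by (i), the two sides of the first identity have the same
  integral over the intersection of any event of $\sigma_n$ with any
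  event of $\sigma_{n+1,\infty}$.  For the second identity use
  $\sigma_n$, $\sigma_{n+1,n+m}$ and $\sigma_{n+m+1,\infty}$.

  The first identity gives \eqref{eq:FZ1}, with $H'_n=\{g_n>0\}$ and
  $F'_n=\{h_n>0\}$.  Now fix $n$ with $\Pr(\tau_0=n)>0$.  The
  independent variables $g_n$ and $h_n$ have product $1$ whenever both
  are positive.  By Fubini's theorem there is therefore a constant
  $\beta>0$ with $g_n\in\{0,\beta\}$ and $h_n\in\{0,1/\beta\}$ a.s.
  The second identity now shows that
  \begin{equation}\label{eq:01}
    f\in\{0,1\}\quad\lambda\text{-a.e.}
  \end{equation}
  Thus $E=\{f>0\}$ has $\lambda(E)=1$.  Since $W_k\in E$ and
  $h_{\tau_{k+1}}>0$ a.s., \eqref{eq:incl} holds, and we have (ii).

  Assume (ii), and fix $n$ with $\Pr(\tau_0=n)>0$.  Then
  $H'_n\cap F'_n\subseteq\bigcup_m(E_{n,n+m}\cap F'_{n+m})$.  As
  $H'_n$ has positive probability and is independent of
  $\sigma_{n+1,\infty}$, this gives \eqref{eq:sub}.  By
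  Lemma~\ref{lem:cut} we have $\lambda(E)=1$ and $F'_n=F_n$, and the
  break times form the unique cutting from $\tau_0$.  Hence
  \begin{equation}\label{eq:prod}
    \{\tau_0=n_0,\dots,\tau_k=n_k\}
    =H'_{n_0}\cap E_{n_0,n_1}\cap\dots\cap E_{n_{k-1},n_k}\cap F_{n_k}.
  \end{equation}
  It follows that the cycles have law $\lambda|_E$.  It also follows
  that \eqref{eq:FZ2} holds, where $H''_{n'}$ is the union of the
  events $H'_{n_0}\cap E_{n_0,n_1}\cap\dots\cap E_{n_{k-1},n_k}$ over
  all $k\ge0$ and $0\le n_0<\dots<n_k=n'$.  This is (iii).

  The remaining implication is the argument of~\cite{FZ}.  Under (iii)
  we have $A_n\subseteq F'_n$ for all $n$.  So when
  $\{\tau_0=n_0,\dots,\tau_{k+1}=n_{k+1}\}$ is expanded by means of
  \eqref{eq:FZ1} and \eqref{eq:FZ2}, the events
  $F'_{n_0},\dots,F'_{n_k}$ may be deleted in turn.  What is left is
  $\widetilde H\cap E_{n_k,n_{k+1}}\cap F'_{n_{k+1}}$, where
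  $\widetilde H\in\sigma_{n_k}$ does not depend on $n_{k+1}$.  Thus
  $W_k$ is independent of $D_k$ and its law is a constant multiple of
  $\lambda|_E$.  This gives (i), and the constant is $1$ by
  \eqref{eq:01}.
\end{proof}

\begin{remark}\label{rem:code}
  The bound $\lambda(E)\le1$ often needs no computation.  Suppose that
  $E$ is \emph{uniquely decipherable}, i.e.\ that no word can be
  written in two ways as a concatenation of words of $E$.  If $E'$
  consists of the words of $E$ of length at most $L$, then
  $\lambda(E')^k\le kL$ for all $k$, and so $\lambda(E)\le1$.  This is
  the argument of McMillan~\cite{McM}.
\end{remark}

We now turn to the \emph{stationary case}, in which the break times
are the nonnegative times of occurrence of a stationary sequence
$\{A_n\}_{n\in\Z}$ with $p=\Pr(A_0)>0$.  The negative times of
occurrence then define cycles $W_k$ for $k<0$ also.  It is standard
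that, under $\Pr^0=\Pr(\,\cdot\mid A_0)$, the sequence
$\{W_k\}_{k\in\Z}$ is stationary and $\E^0|W_0|=1/p$.  In this case no
condition on $\tau_0$ is needed, and the conclusion of
\cite[Theorem~1]{FZ} is characterised just as it stands.

\begin{theorem}\label{th:stat}
  In the stationary case the following are equivalent.
  \begin{compactenum}[(i)]
  \item The cycles $W_k$, $k\ge0$, are i.i.d.
  \item The break times are regenerative.
  \item $\kappa=1$.
  \item There are $H'_0\in\sigma_0$, future events $F'_n$ and events
    $G_{0,n}\in\sigma_{1,n}$ such that $A_0=H'_0\cap F'_0$ and
    $A_0\cap A_n=H'_0\cap G_{0,n}\cap F'_n$ for all $n\ge1$.
  \end{compactenum}
  If they hold, and $E$ carries the cycles with $\lambda(E)=1$, then
  $A_n=H_n\cap F_n$ for the events defined in \eqref{eq:HF}.
\end{theorem}

\begin{proof}
  By Theorem~\ref{th:main}, (ii) implies (i) and (iii).  Conversely,
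  under either (i) or (iii), the law of $\{W_k\}_{k\ge0}$ is
  absolutely continuous with respect to some product measure
  $\nu^{\N}$.  So for measurable $G\subseteq\W^j$, the frequency of
  those $k\ge0$ with $(W_k,\dots,W_{k+j-1})\in G$ equals $\nu^j(G)$
  $\Pr$-a.s., and hence $\Pr^0$-a.s.  Taking expectations under
  $\Pr^0$ and using stationarity, we find that $\{W_k\}_{k\in\Z}$ is
  i.i.d.\ under $\Pr^0$.  By shifting,
  \begin{multline*}
    \Pr\bigl(\tau_0=n,\ \{\xi_{n-j}\}_{j\ge0}\in G,\
    \{W_k\}_{k\ge0}\in G'\bigr)\\
    =p\,\Pr^0\bigl(|W_{-1}|>n,\ \{\xi_{-j}\}_{j\ge0}\in G\bigr)\,
    \nu^{\N}(G'),
  \end{multline*}
  which gives (ii).

  Under (ii), the condition (iv) follows from \eqref{eq:prod}, on
  taking $G_{0,n}$ to be the event that $\xi_{(0,n]}$ is a
  concatenation of words of $E$.  Now assume (iv), and define $H'_j$
  and $G_{j,n}$ by shifting.  Let $0<j<n$.  Since
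  $H'_0\cap G_{0,j}\cap F'_j\subseteq H'_j$, independence gives
  $H'_0\cap G_{0,j}\subseteq H'_j$.  Similarly
  $G_{j,n}\cap F'_n\subseteq F'_j$.  Hence, on $A_0\cap A_n$, the
  event $A_j$ occurs if and only if $G_{0,j}\cap G_{j,n}$ does.  Thus
  \[
    \{\tau_0=0,\,\tau_1=n\}=H'_0\cap E_{0,n}\cap F'_n,
    \quad\text{where}\quad
    E_{0,n}=G_{0,n}\setminus\bigcup_{0<j<n}(G_{0,j}\cap G_{j,n}).
  \]
  The set $E$ so defined carries the cycles.  Summing over $n$ gives
  $p=\Pr(H'_0)\lambda(E)\Pr(F'_0)=p\lambda(E)$, and (iii) follows.

  Finally, \eqref{eq:prod} gives $A_0=H'_0\cap F_0$.  Reversal of time
  preserves (iii), so also $A_0=H_0\cap F''$ for some
  $F''\in\sigma_{1,\infty}$.  By independence $H'_0=H_0$.
\end{proof}

When the $A_n$ are themselves future events, necessarily
$H'_0=\Omega$, and (iv) is the monotonicity condition of
\cite[Corollary~2]{FZ}.  That condition is therefore necessary as well
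as sufficient.

The next result measures the dependence which is present when
$\kappa>1$.  It is a relative form of Abramov's formula~\cite{Abr} for
the entropy of an induced map, and needs no assumption that entropies
are finite.  Example~\ref{ex:coin}(b), where $f=1/2$ on every possible
cycle, shows that the bound is attained.

\begin{theorem}\label{th:info}
  In the stationary case, let $f$ be the density with respect to
  $\lambda$ of the law of $W_0$ under $\Pr^0$.  Then the mutual
  information $\mathcal I$, under $\Pr^0$, between $W_0$ and
  $\{W_k\}_{k<0}$ satisfies
  \[
    \mathcal I=\E^0\log\frac1{f(W_0)}\le\log\kappa.
  \]
\end{theorem}

\begin{proof}
  We work under $\Pr^0$.  Let $f_k$ be the density of
  $(W_0,\dots,W_{k-1})$ with respect to $\lambda^k$, and put
  $Z_k=-\log f_k(W_0,\dots,W_{k-1})$.  Clearly $f_k\le1/p$, so that
  $Z_k\ge\log p$.  The $k$-tuples of words of total length $n$ have
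  $\lambda^k$-measure at most $2^n$.  Hence, for $s\ge0$,
  \[
    \Pr^0(Z_k>\tau_k\log4+s)\le\sum_{n\ge1}2^n4^{-n}e^{-s}=e^{-s}.
  \]
  The variables $\tau_k/k$ are averages of identically distributed
  integrable variables.  They are thus uniformly integrable, and so
  are the variables $Z_k/k$.

  We show that $Z_k/k\to0$ in probability.  Given $\eps>0$, choose
  $\delta>0$ such that, for all $n$, at most $e^{\eps n}$ subsets of
  $\{1,\dots,n\}$ have size at most $\delta n$.  Choose $R$ and
  $B_0\in\sigma_{-R+1,R}$ with $\Pr(A_0\triangle B_0)<\delta$, and let
  $B_j$ be its shifts.  The set of $j\in[R,n-R]$ at which $B_j$ occurs
  is a function of $\xi_{(0,n]}$.  By the ergodic theorem, a.s.\ for
  all large $n$ it differs in at most $\delta n$ places from the set
  of break times in $[1,n]$.  The $k$-tuples of total length $n$ whose
  cut points are this close to the set computed from their
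  concatenation have $\lambda^k$-measure at most $e^{\eps n}$.
  Therefore
  \[
    \Pr^0(Z_k>2\eps\tau_k)\le o(1)+\sum_{n\ge k}e^{\eps n}e^{-2\eps n}
    \to0.
  \]
  Since $\eps$ is arbitrary and $\tau_k/k$ is tight, the claim
  follows.  Thus $z_k=\E^0Z_k$ satisfies $z_k/k\to0$.

  The mutual information between $W_0$ and $(W_{-k},\dots,W_{-1})$ is
  $z_1+z_k-z_{k+1}$, and it increases to $\mathcal I$ as
  $k\to\infty$.  Taking Ces\`aro averages gives $\mathcal I=z_1$.
  Finally, by Jensen's inequality,
  $z_1\le\log\E^0[1/f(W_0)]=\log\lambda\{f>0\}=\log\kappa$.
\end{proof}

Outside the stationary case, independence of the initial segment
cannot be left out of Theorem~\ref{th:main}(b)(i), because that
segment can serve as a source of extra randomness.  For fair coin
tosses, the times $\tau_0=0$, $\tau_{k+1}=\tau_k+1+\xi_{-k}$ give
i.i.d.\ cycles with $\kappa=2$.  We can nevertheless describe all the
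laws with finite mean length which arise from i.i.d.\ cycles.  For a
law $\nu$ on $\W$, let $u=\sum_{k\ge1}\nu^{*k}$, where $\nu^{*k}$ is
the law of the concatenation of $k$ independent words with law $\nu$.
The next result extends the theorem of Hansel and Perrin~\cite{HP} on
maximal codes.

Here and below $c$ and $C$ are positive constants which may change
from line to line.  We use repeatedly the following consequence of
Hoeffding's inequality, obtained by splitting into residue classes.
\begin{compactitem}
\item[(H)] \emph{If $Z_1,Z_2,\dots$ is a stationary, finitely
  dependent sequence of indicators and $\eps>0$, then
  $\Pr(|Z_1+\dots+Z_N-N\E Z_1|>\eps N)\le Ce^{-cN}$.}
\end{compactitem}

\begin{proposition}\label{prop:laws}
  Suppose that some set has $\mu$-measure strictly between $0$ and
  $1$, and let $\nu$ be a law on $\W$ with mean length $m<\infty$.
  There are break times whose cycles are i.i.d.\ with law $\nu$ if and
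  only if $u\le C\lambda$ for some $C$.  In that case $u\le m\lambda$.
\end{proposition}

\begin{proof}
  Let $\{\eta_n\}_{n\in\Z}$ be the stationary concatenation of i.i.d.\
  words with law $\nu$, and let $\Pi$ be its set of cut points, a
  stationary renewal process of rate $1/m$.  For $G\subseteq S^l$, the
  frequency with which blocks belonging to $G$ occur along a
  concatenation of i.i.d.\ words with law $\nu$ is a.s.\
  $\Pr(\eta_{(0,l]}\in G)$.  We show that each of the two conditions
  is equivalent to the statement $(*)$ that $\{\eta_n\}$ has the same
  law as $\{\xi_n\}$.

  If suitable break times exist, comparison of frequencies gives
  $(*)$.  Conversely, assume $(*)$.  Construct a uniform random
  variable from $\{\xi_n\}_{n\le0}$.  Use it to sample from the
  conditional law of $\Pi\cap[0,\infty)$ given $\{\eta_n\}_{n\ge1}$,
  evaluated at $\{\xi_n\}_{n\ge1}$.  The resulting times have i.i.d.\
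  cycles with law $\nu$.

  Under $(*)$ we also have, for $G\subseteq S^n$,
  \[
    u(G)/m=\Pr(0\in\Pi,\ n\in\Pi,\ \eta_{(0,n]}\in G)\le\mu^n(G),
  \]
  so that $u\le m\lambda$.  If $(*)$ fails, choose $G\subseteq S^l$
  and $\eps>0$ with $|\Pr(\eta_{(0,l]}\in G)-\mu^l(G)|>\eps$.  Let
  $\mathcal V$ be the set of words of length at least $l$ in which the
  frequency of $G$ differs from $\mu^l(G)$ by more than $\eps$.  Then
  $\lambda(\mathcal V)<\infty$ by (H).  But the concatenation of the
  first $k$ words a.s.\ lies in $\mathcal V$ for all large $k$, so
  $u(\mathcal V)=\infty$.  Hence no bound $u\le C\lambda$ can hold.
\end{proof}

\section{The lengths of the cycles}
\label{sec:tails}

Consider any regenerative break times, not necessarily stationary.
Let $E$ carry the cycles, with $\lambda(E)=1$, and let
$\nu=\lambda|_E$.  Let $T$ have the law of a cycle length.  We assume
that $\E T<\infty$, and put
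\begin{equation}\label{eq:t}
  p=\frac1{\E T},\qquad
  t(n)=p\,\E(T-n)^+=p\sum_{j\ge n}\Pr(T>j).
\end{equation}
With $H_n$ and $F_n$ as in \eqref{eq:HF}, let $A^*_n=H_n\cap F_n$, and
let $\A$ be the set of $n\in\Z$ at which $A^*_n$ occurs.  In the
stationary case $A^*_n=A_n$, by Theorem~\ref{th:stat}.  In general
$\A$ may be larger than the set of break times; in
Example~\ref{ex:coin}(c) it is the whole of $\Z$.

We first describe this set.  For thin complete codes over a finite
alphabet, the formula below is the classical relation between average
length and degree (see \cite{BP} and \cite[Chapter~13]{BPR}).

\begin{lemma}\label{lem:degree}
  We have $\Pr(H_0)>0$, and $d=\Pr(H_0)\Pr(F_0)\,\E T$ is an integer.
  Almost surely there are exactly $d$ two-sided cuttings, and they
  partition $\A$.  Let $s_0<s_1<\dots$ be the nonnegative points of
  one of them, chosen uniformly at random.  Then
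  $\Pr(s_0\ge n)=t(n)$, and the words $\xi_{(s_k,s_{k+1}]}$, $k\ge0$,
  are i.i.d.\ with law $\nu$.
\end{lemma}

\begin{proof}
  Choose $L_1,L_2,\dots$ with $\sum_i\Pr(T>L_i)\le1/2$.  Let $H^k_n$
  be the event that there are $k$ consecutive words of $E$, the last
  ending at $n$, of which the $i$th from the end has length at most
  $L_i$.  By the law of large numbers for the cycles, the set of
  $n\ge0$ at which $H^k_n$ occurs has lower density at least $p/2$.
  By the ergodic theorem, $\Pr(H^k_0)\ge p/2$.  The events $H^k_0$
  decrease in $k$, and by K\"onig's lemma their intersection is
  contained in $H_0$.  So $\Pr(H_0)\ge p/2$.

  Lemma~\ref{lem:cut} now applies in both directions of time.  Almost
  surely each point of $\A$ lies in exactly one two-sided cutting, and
  every two-sided cutting is contained in $\A$.  Conditionally on
  $A^*_n$, the words of the cutting through $n$ are i.i.d.\ with law
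  $\nu$.  Hence a.s.\ every two-sided cutting has density $p$, while
  $\A$ has density $\Pr(H_0)\Pr(F_0)$.  The number of cuttings is
  therefore finite and equal to $d$.  Finally, $s_0=j$ when $A^*_j$
  occurs, the word ending at $j$ has length greater than $j$, and the
  cutting through $j$ is the one chosen.  So for $G\subseteq\W^{\N}$,
  \[
    \Pr(s_0=j,\ \text{the subsequent words lie in }G)
    =d^{-1}\Pr(A^*_0)\Pr(T>j)\,\nu^{\N}(G),
  \]
  and $d^{-1}\Pr(A^*_0)=p$.
\end{proof}

Define the \emph{approximation error} of the event $A^*_0$ by
\begin{equation}\label{eq:rho}
  \rho(n)=\min\{\Pr(A^*_0\triangle B):B\in\sigma_{-n+1,n}\},
  \qquad n\ge1.
\end{equation}
The minimum is attained by
$B=\{\Pr(A^*_0\mid\sigma_{-n+1,n})>1/2\}$.  The sequence $\rho(n)$ is
at most $1/2$ and decreases to zero.  By conditioning on the past and
on the future in turn, one sees that it is of the same order as the
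sum of the approximation errors of $H_0$ and $F_0$.  Our second main
result says that $t$ and $\rho$ control each other, and do so in the
same way.

\begin{theorem}\label{th:tails}
  For any regenerative break times with $\E T<\infty$, there are
  constants $c,C>0$ such that the following hold for all $n,N\ge1$ and
  $0<\gamma\le1$.
  \begin{compactenum}[(a)]
  \item If $\rho(l)\le e^{-\gamma l}$ for $1\le l\le n$, then
    $t(N)\le C\bigl(\rho(n)+e^{-c\gamma N}\bigr)$.
  \item If $t(l)\le e^{-\gamma l}$ for $1\le l\le n$, then
    $\rho(N)\le C\bigl(t(n)+e^{-c\gamma N}\bigr)$.
  \end{compactenum}
\end{theorem}

The parameter $\gamma$ may depend on $n$, so the hypotheses do not
restrict the rates of decay.  Before proving the theorem we give its
main consequences.

\begin{corollary}\label{cor:tails}
  For any regenerative break times with $\E T<\infty$, any $r>0$ and
  any $0<\alpha\le1$:
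  \begin{compactenum}[(a)]
  \item $\E T^{1+r}<\infty$ if and only if
    $\sum_nn^{r-1}\rho(n)<\infty$;
  \item $t(n)=O(n^{-r})$ if and only if $\rho(n)=O(n^{-r})$, and
    $t(n)\asymp n^{-r}$ if and only if $\rho(n)\asymp n^{-r}$;
  \item $\E\exp(cT^\alpha)<\infty$ for some $c>0$ if and only if
    $\rho(n)=O(\exp(-c'n^\alpha))$ for some $c'>0$.
  \end{compactenum}
\end{corollary}

\begin{proof}
  Let $(x,y)$ be either $(\rho,t)$ or $(t,\rho)$.  Both sequences are
  nonincreasing, and $x(1)<1$.  If $x(l)=O(l^{-r})$, then
  $x(l)\le(l+1)^{-\beta}$ for some $\beta\in(0,1]$ and all $l\ge1$.
  As $l^{-1}\log(l+1)$ decreases, we may take
  $\gamma=\beta n^{-1}\log(n+1)$ in Theorem~\ref{th:tails}.  For a
  sufficiently large fixed integer $K$ this gives
  \begin{equation}\label{eq:poly}
    y(Kn)\le C\bigl(x(n)+n^{-r-1}\bigr),\qquad n\ge1.
  \end{equation}
  The first half of (b) follows.  If $x(n)\asymp n^{-r}$, then
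  $y(n)=O(n^{-r})$, and \eqref{eq:poly} with $x$ and $y$ interchanged
  gives the lower bound on $y$.  Part (a) also follows from
  \eqref{eq:poly}, since $\sum n^{r-1}x(n)<\infty$ implies
  $x(n)=O(n^{-r})$, and since $\sum n^{r-1}t(n)<\infty$ is equivalent
  to $\E T^{1+r}<\infty$.

  For (c), the moment condition is equivalent to a bound
  $t(n)=O(\exp(-c'n^\alpha))$.  If $x$ satisfies such a bound, then
  $x(l)\le\exp(-\beta l^\alpha)$ for some $\beta\in(0,1]$ and all
  $l\ge1$.  Now take $\gamma=\beta n^{\alpha-1}$ and $N=n$.
\end{proof}

Part (a) of the theorem rests on the following proposition, which
assumes no regenerative structure.  For polynomial rates it is akin to
the Fuk--Nagaev inequalities for weakly dependent
sequences~\cite[Chapter~6]{Rio}.  The covering argument in the proof
allows all rates, up to and including the exponential, to be treated
together with no logarithmic loss.

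\begin{proposition}\label{prop:gap}
  Let $\{A'_j\}_{j\in\Z}$ be any stationary sequence of events with
  $q=\Pr(A'_0)>0$.  Let $\rho'$ be the approximation error of $A'_0$,
  defined as in \eqref{eq:rho}, and let $t'(N)$ be the probability
  that none of $A'_0,\dots,A'_{N-1}$ occurs.  For each $b\ge1$ there
  are $c,C>0$ with the following property.  If $0<\gamma\le1$ and
  $\rho'(l)\le be^{-\gamma l}$ for $1\le l\le n$, then
  \[
    t'(N)\le C\bigl(\rho'(n)+e^{-c\gamma N}\bigr),\qquad N\ge1.
  \]
\end{proposition}

\begin{proof}
  If $n>N$ then $\rho'(N)\le be^{-\gamma N}$, so it is enough to treat
  $n\le N$.  If $\rho'$ vanishes somewhere, the $A'_j$ are finitely
  dependent and (H) applies.  So assume that $\rho'>0$.  Put
  $r_k=\min\{r\ge1:\rho'(r)\le4^{-k}\}$, and choose a stationary
  sequence $B^k_j\in\sigma_{j-r_k+1,j+r_k}$ with
  $\Pr(A'_j\triangle B^k_j)\le4^{-k}$.  Fix $k_0$ so large that
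  \begin{equation}\label{eq:k0}
    10(eb)^{1/4}\sum_{k>k_0}2^{-k/2}\le\frac q{112}.
  \end{equation}
  This also ensures that $2^{1-k_0}\le q/8$ and $4^{-k_0}\le q/4$.

  If $n<r_{k_0}$ then $\rho'(n)>4^{-k_0}$ and there is nothing to
  prove.  Otherwise let $K\ge k_0$ be the largest $k$ with $r_k\le n$,
  so that $4^{-K}<4\rho'(n)$.  For $k\le K$ we have
  \begin{equation}\label{eq:rk}
    e^{\gamma r_k}\le eb\,4^k.
  \end{equation}
  This is clear if $r_k=1$, and otherwise follows from
  $4^{-k}<\rho'(r_k-1)\le be^{-\gamma(r_k-1)}$.

  For $k_0<k\le K$, call the intervals $[ir_k,(i+1)r_k)$ which meet
  $[0,N)$ the \emph{$k$-blocks}.  Their total length is at most $2N$.
  A $k$-block is \emph{bad} if $B^k_j\triangle B^{k-1}_j$ occurs at
  more than $2^{-k}r_k$ of its points $j$.  By Markov's inequality
  this has probability at most $5\cdot2^{-k}$.  Whether a block $I$ is
  bad depends only on the $\xi_j$ with $j$ in the concentric interval
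  $3I$ of three times its length.  Call a family of blocks, possibly
  with different values of $k$, \emph{separated} if the intervals $3I$
  are disjoint.  Let $V$ be the largest total length of a separated
  family of bad blocks.

  We use Vitali's covering argument.  Select a longest bad block $I$,
  discard all bad blocks $I'$ for which $3I'$ meets $3I$, and repeat.
  The selected family is separated, and the blocks discarded on
  account of $I$ lie in $7I$.  Hence the bad blocks cover at most $7V$
  points.

  Put $\theta=\gamma/4$.  Expanding the product
  $\prod_I\bigl(1+(e^{\theta|I|}-1)\bigr)$ over a family which attains
  $V$, we see that
  \[
    e^{\theta V}\le\sum_{\mathcal F\text{ separated}}\
    \prod_{I\in\mathcal F}(e^{\theta|I|}-1)\,\I_{\{I\text{ is bad}\}}.
  \]
  The factors in each product are independent.  By \eqref{eq:rk} and
  \eqref{eq:k0},
  \begin{align*}
    \E e^{\theta V}
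    &\le\prod_I\bigl(1+(e^{\theta|I|}-1)\Pr(I\text{ is bad})\bigr)\\
    &\le\exp\Bigl(\sum_{k_0<k\le K}\frac{2N}{r_k}\cdot
      \theta r_ke^{\theta r_k}\cdot5\cdot2^{-k}\Bigr)
    \le e^{\theta qN/112}.
  \end{align*}
  Therefore $\Pr(7V\ge qN/8)\le e^{-\gamma qN/448}$.

  Let $X$ and $Y$ be the numbers of $j\in[0,N)$ at which $B^{k_0}_j$
  and $B^K_j\setminus A'_j$, respectively, occur.  Suppose that none
  of $A'_0,\dots,A'_{N-1}$ occurs.  Then every $j$ counted by $X$ is
  either counted by $Y$, or is such that $B^k_j\triangle B^{k-1}_j$
  occurs for some $k_0<k\le K$.  The blocks which are not bad contain
  at most $2N\sum_{k>k_0}2^{-k}\le qN/8$ such occurrences in all.
  Hence $X\le Y+qN/8+7V$, and so
  \[
    t'(N)\le\Pr(X<qN/2)+\Pr(Y\ge qN/4)+\Pr(7V\ge qN/8).
  \]
  The first term is at most $Ce^{-cN}$ by (H), since
  $\Pr(B^{k_0}_0)\ge3q/4$.  The second is at most
  $4\cdot4^{-K}/q\le16\rho'(n)/q$.  The third was bounded above.
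\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tails}]
  (a) Let $A'_j$ be the event that every two-sided cutting meets
  $[j,j+L)$, where $L$ is fixed so that $\Pr(A'_0)>0$.  Two points
  $i<i'$ of $\A$ lie in the same cutting exactly when $\xi_{(i,i']}$
  is a concatenation of words of $E$.  So $A'_0$ is the event that
  $[0,L)$ contains $d$ points of $\A$, no two of which are related in
  this way.  It is thus determined by $A^*_0,\dots,A^*_{L-1}$ and
  $\xi_1,\dots,\xi_{L-1}$.  Replacing each $A^*_i$ by its best
  approximation gives $\rho'(l+L)\le L\rho(l)$.  Under the hypothesis
  of (a), it follows that $\rho'(l)\le Le^Le^{-\gamma l}$ for
  $1\le l\le n+L$.

  If some cutting misses $[0,N+L)$, then none of
  $A'_0,\dots,A'_{N-1}$ occurs.  By Lemma~\ref{lem:degree} and
  Proposition~\ref{prop:gap},
  \[
    t(N+L)\le t'(N)\le C\bigl(L\rho(n)+e^{-c\gamma N}\bigr).
  \]
  Since $L$ is fixed and $\gamma\le1$, this gives (a).

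  (b) We use one fixed, crude approximation of $A^*_0$ to recognise
  the true cuttings among all local candidates.  Put $\eps=1/(d+3)$.
  Fix $R$ and a stationary sequence $B_j\in\sigma_{j-R+1,j+R}$ with
  $\Pr(A^*_0\triangle B_0)\le\eps p/4$.  Say that $j$ is \emph{marked}
  if $B_j$ occurs.  An interval of $N$ integers is \emph{good} if
  \begin{compactenum}[(G1)]
  \item it contains at most $(d+\eps)pN$ marked points, and
  \item each two-sided cutting has at least $(1-\eps)pN$ marked points
    in it.
  \end{compactenum}
  The $d$ cuttings are disjoint.  So in a good interval the number of
  marked points outside $\A$ is at most $(d+1)\eps pN$, which is less
  than $(1-\eps)pN$.

  Let $\widehat A\in\sigma_{-N-R+1,N+R}$ be the event that there is a
  subset of $[-N,N]$ with the following properties: it contains $0$;
  the words between its consecutive points belong to $E$; and it has
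  at least $(1-\eps)pN$ marked points in each of $[-N,0)$ and $(0,N]$.
  Suppose that these two intervals are good.  If $A^*_0$ occurs, then
  the cutting through $0$ supplies such a subset.  Conversely, any
  such subset must contain points $i<0<i'$ of $\A$.  Then $H_i$
  implies $H_0$, and $F_{i'}$ implies $F_0$, so that $A^*_0$ occurs.
  By stationarity we conclude that
  \begin{equation}\label{eq:good}
    \rho(N+R)\le2\,\Pr\bigl([0,N)\text{ is not good}\bigr).
  \end{equation}

  Since $\Pr(B_0)\le(d+\eps/4)p$, the probability that (G1) fails is
  at most $Ce^{-cN}$, by (H).  The probability that (G2) fails is at
  most $d$ times the probability that it fails for the random cutting
  $s_0<s_1<\dots$ of Lemma~\ref{lem:degree}.  Let
  $M=\lfloor(1-\eps/2)pN\rfloor$.  That cutting has enough marked
  points in $[0,N)$ provided that $s_M<N$ and that a proportion at
  least $1-\eps/2$ of $s_0,\dots,s_M$ are marked.  For $k\ge R$,
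  whether $s_k$ is marked is a fixed function of the $R$ words on each
  side of it, and has probability $\Pr(B_0\mid A^*_0)\ge1-\eps/4$.  By
  (H), the second requirement fails with probability at most
  $Ce^{-cN}$.

  It remains to bound $\Pr(s_M\ge N)$, which we do by the usual
  truncation.  With $T_k=s_{k+1}-s_k$, write
  \[
    s_M=s_0+\sum_{k<M}(T_k-n)^++\sum_{k<M}(T_k\wedge n).
  \]
  By the hypothesis of (b) and the monotonicity of $t$,
  \[
    \Pr(s_0\ge\eps N/8)\le t(n)+e^{-\gamma\eps N/8}.
  \]
  By Markov's inequality and \eqref{eq:t}, the first sum is at least
  $\eps N/8$ with probability at most $8t(n)/\eps$.  For the second
  sum, fix $\beta\in(0,1)$ such that
  $(1-\eps/2)e^\beta/(1-\beta)\le1-3\eps/8$, and put
  $\theta=\beta\gamma$.  We have $p\Pr(T>l)=t(l)-t(l+1)$ and $t(0)=1$,
  and $e^{\theta l}\le t(l)^{-\beta}$ for $0\le l\le n$.  Hence,
  omitting terms with $t(l)=0$,
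  \begin{align*}
    \E e^{\theta(T\wedge n)}-1
    &=\sum_{l=0}^{n-1}(e^{\theta(l+1)}-e^{\theta l})\Pr(T>l)
    \le\frac{\theta e^\beta}p\sum_{l=0}^{n-1}
      \frac{t(l)-t(l+1)}{t(l)^\beta}\\
    &\le\frac{\theta e^\beta}p\int_0^1x^{-\beta}\,dx
    =\frac{\theta e^\beta}{p(1-\beta)}.
  \end{align*}
  So the second sum is at least $(1-\eps/4)N$ with probability at most
  \[
    \exp\Bigl(\frac{M\theta e^\beta}{p(1-\beta)}
    -\theta(1-\eps/4)N\Bigr)\le e^{-\beta\gamma\eps N/8}.
  \]
  Thus $\Pr(s_M\ge N)\le C(t(n)+e^{-c\gamma N})$.  Since $R$ is fixed
  and $\gamma\le1$, (b) now follows from \eqref{eq:good}.
\end{proof}

\begin{remark}\label{rem:any}
  For any stationary sequence of events of probability $p>0$, we have
  $\Pr(\tau_0\ge n)=p\,\E^0(|W_0|-n)^+$.  By
  Proposition~\ref{prop:gap}, upper bounds on the approximation error
  of $A_0$ therefore give the upper bounds on the cycle length in
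  Corollary~\ref{cor:tails}, whether or not the cycles are i.i.d.  The
  converse does need regeneration.  If $A_0$ contains
  $\{\xi_1\in G\}$, where $0<\mu(G)<1$, then the cycle length is
  light-tailed, however poorly the rest of $A_0$ can be approximated.
\end{remark}

\section{Applications}
\label{sec:appl}

\subsection{Contact processes and infinite-bin models}

Suppose that $A_0=\{\zeta=\infty\}$, where $\zeta$ is a stopping time
for $\{\xi_n\}_{n\ge1}$.  Approximating $A_0$ by $\{\zeta>n\}$ gives
$\rho(n)\le\Pr(n<\zeta<\infty)$.  For the supercritical contact
process of \cite{Kuc} and \cite[Section~3.1]{FZ}, $\zeta$ is the
extinction time and this probability is known to decay exponentially.
The light tail of the cycle length is then a case of
Corollary~\ref{cor:tails}(c), and no restart argument is needed.

For the infinite-bin model of \cite[Section~4.1]{FZ}, the $\xi_n$ are
positive integers with $\E\xi_1<\infty$ and $\Pr(\xi_1=1)>0$.  The
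events $A_n=\bigcap_{i\ge1}\{\xi_{n+i}\le i\}$ give i.i.d.\ cycles.
Given $\sigma_{-n+1,n}$, the conditional probability of $A_0$ is
either $0$ or $\prod_{i>n}\Pr(\xi_1\le i)$.  Hence
$\rho(n)\asymp\sum_{i>n}\Pr(\xi_1>i)$.  Thus $T$ and $\xi_1$ have the
same finite moments, as found for a closely related model in
\cite{DFK}.  Corollary~\ref{cor:tails} shows further that
$\E(T-n)^+\asymp n^{-r}$ if and only if
$\E(\xi_1-n)^+\asymp n^{-r}$, and that for each $\alpha\le1$ one of
$T^\alpha$ and $\xi_1^\alpha$ is light-tailed if and only if the other
is.

\subsection{Long-range last-passage percolation}

Attach to the pairs of integers $i<j$ i.i.d.\ positive weights
$v_{i,j}$, distributed as a non-constant variable $v$ with
$\E v^2<\infty$.  Let $L_{i,j}$ be the largest total weight of an
increasing path from $i$ to $j$.  Fix $a$ with
$\operatorname{ess\,inf}v<a<\E v$.  Let $A_n$ be the event that
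$L_{n,n+l}\ge al$ and $L_{n-l,n}\ge al$ for all $l\ge1$, and that
$v_{i,j}<a(j-i)$ whenever $i<n<j$.  Foss, Martin and
Schmidt~\cite{FMS} show that $\Pr(A_0)>0$, that the times of
occurrence of these events form a renewal process, and that its
spacing $T$ has $\E T^2<\infty$ if $\E v^3<\infty$.  We obtain the
exact condition for every moment.

\begin{corollary}
  For each $r>0$, we have $\E T^{1+r}<\infty$ if and only if
  $\E v^{2+r}<\infty$.
\end{corollary}

\begin{proof}
  Take $\xi_n=\{v_{n-j,n}\}_{j\ge1}$, and approximate $A_0$ by keeping
  only those conditions which involve vertices in $[-n,n]$.  Since
  $L_{0,l}\ge v_{0,1}+\dots+v_{l-1,l}$, we have
  $\Pr(L_{0,l}<al)\le e^{-cl}$.  Therefore
  \[
    \rho(n)\le Ce^{-cn}+\sum_{l>n}l\,\Pr(v\ge al).
  \]
  If $\E v^{2+r}<\infty$ then $\sum n^{r-1}\rho(n)<\infty$, and
  $\E T^{1+r}<\infty$ by Remark~\ref{rem:any}.  Conversely, a single
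  pair $i<0$, $j\ge n$ with $v_{i,j}\ge a(j-i)$ prevents all of
  $A_0,\dots,A_{n-1}$.  So
  \[
    t(n)\ge1-\exp\Bigl(-\sum_{l>n}(l-n)\Pr(v\ge al)\Bigr),
  \]
  and $\sum n^{r-1}t(n)<\infty$ forces $\E v^{2+r}<\infty$.
\end{proof}

\subsection{Renewal processes as factors of i.i.d.\ sequences}

Angel and Spinka~\cite{AS} show that a stationary renewal process is a
finitary factor of an i.i.d.\ sequence if and only if its spacing is
aperiodic and light-tailed.  If the coding window is replaced by the
weaker notion of approximation error, there is a counterpart for every
tail.

Let $\mu$ be an aperiodic law on the positive integers with finite
mean, and take $\tau_0=0$ and $\tau_{k+1}=\tau_k+\xi_{\tau_k+1}$.
These times are regenerative, $T$ has law $\mu$, and $E$ consists of
the words whose first letter equals their length.  The two-sided
cuttings are the two-sided orbits of the map $j\mapsto j+\xi_{j+1}$,
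which were studied by Baccelli and Sodre~\cite{BS}.  Two forward
orbits behave as independent renewal processes until they meet, and so
they meet a.s., by the classical coupling~\cite{Lin}.  Hence $d=1$,
and $\A$ is a stationary renewal process with spacing law $\mu$.

By Corollary~\ref{cor:tails}, this representation of the renewal
process has an approximation error which matches $t(n)$ on each of the
scales considered there.  By Proposition~\ref{prop:gap}, no other
representation as a factor of an i.i.d.\ sequence has a better rate on
any of those scales.  The construction also shows that every aperiodic
law with finite mean is the law of the cycle length for some
stationary break times with i.i.d.\ cycles.

\section{Comments}
\label{sec:comments}

Theorem~\ref{th:main} requires no moment condition, and in the
stationary case the mean cycle length is automatically finite.
Proposition~\ref{prop:laws} and Section~\ref{sec:tails} do assume a
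finite mean.  We have no description of the possible laws of i.i.d.\
cycles of infinite mean length when these may depend on the initial
segment.  That problem is closely related to the question of absolute
continuity in the random coin tossing model of Harris and
Keane~\cite{HK}.

Corollary~\ref{cor:tails} identifies the exponent $\alpha$ of a
stretched exponential tail, but not the constant in front of
$n^\alpha$.

Finally, we have considered only i.i.d.\ driving sequences in discrete
time, and have taken the existence of the break times as given.  In a
particular model one still has to show that the event $A_0$ has
positive probability.  In the stationary case, what then remains is to
bound the Kraft sum and to estimate the approximation error of that
single event.

\end{document}
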